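\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Integral Sets and Homogeneous Families]{Entire Curves, Integral Sets and Families of Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that integral sets lift along a smooth family of homogeneous spaces, over a single finite extension and densely in every fiber, provided that no connected component and no loop of the fibers escapes to infinity. The family need not be locally trivial, and the acting groups may vary and degenerate. For group schemes over the affine line with connected fibers and split linear generic fiber, the condition is also necessary for lifting along all torsors. Entire curves lift without the condition on loops.
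\end{abstract}
\maketitle

\section{Survey}

According to conjectures of Lang, Vojta and Campana, a variety over a number field should carry a Zariski dense entire curve exactly when its integral points become Zariski dense over some finite extension. One can test this analogy by asking along which morphisms the two kinds of objects lift. Along a finite \'etale cover both do: entire curves because $\C$ is simply connected, and integral sets by the theorem of Chevalley and Weil.

Winkelmann \cite[Theorem 1.2]{W} treated principal bundles under an algebraic group. For integral sets he assumed that the bundle is Zariski locally trivial, and he expected this assumption to be superfluous. Bartsch and Javanpeykar \cite[Appendix]{BJ} have since proved a Chevalley--Weil theorem for torsors under an algebraic group which does not need it and which also applies to stacks. For linear groups the underlying finiteness theorems go back to Borel and Serre \cite{BS}. In these statements the group is fixed. Lai and Nakahara \cite{LN} let the group vary and obtain dense sets of rational points over extensions of bounded degree, but their extension depends on the group.

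Here the group and the homogeneous space both vary with the point of the base, and we obtain integral points on all fibers over one number field. Local triviality is replaced by a condition on $\pi_0$ and $\pi_1$ of the fibers. Without the condition on $\pi_1$, entire curves and integral sets turn out to behave differently.

We put $k=\overline\Q\subset\C$ and regard number fields as subfields of $k$. A variety is a reduced separated scheme of finite type over a field. Fundamental groups, homotopies and topological fiber bundles refer to complex points with the Euclidean topology. Connected spaces are non-empty. Torsors are varieties and are locally trivial for the \'etale topology. We write $E_Y=E\times_XY$. Integral sets are recalled in \S\ref{s-int}.

\subsection{Homogeneous families}

\begin{definition}
A \emph{homogeneous family} is a smooth surjective morphism of varieties $\pi:E\to X$ such that, for every scheme-theoretic point $\xi\in X$, some algebraic group over $\kappa(\xi)$ acts on $E_\xi$ with all geometric orbits open.
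\end{definition}

The groups need not be linear, the stabilizers need not be connected, and no relation between the groups at different points is required.

Let $\pi:E\to X$ be smooth, let $C\to X_\C$ be a morphism from a smooth complex algebraic curve, and let $0\in C$. The fiber $E_0$ retracts onto a compact subset, which can be pushed into the neighbouring fibers. This gives \emph{transport maps} $h_t:E_0\to E_t$ for $t$ near $0$; see \S\ref{s-fib}.

\begin{definition}
A smooth morphism is \emph{steady} if, for every such $(C,0)$ and all $t$ sufficiently near $0$, the map $h_t$ is bijective on $\pi_0$ and surjective on $\pi_1$ for every base point.
\end{definition}

\begin{theorem}\label{main}
Let $\pi:E\to X$ be a homogeneous family over a number field $K$.
\begin{itemize}
\item[a)] Suppose that $\pi$ has connected fibers or is steady. Then every holomorphic map $f:\C\to X(\C)$ has a holomorphic lift $F:\C\to E(\C)$ whose image is Zariski dense in an irreducible component of $\pi^{-1}(\overline{f(\C)}^{Zar})$. If the fibers are connected, it is dense in the whole preimage.
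\item[b)] Suppose that $\pi$ is steady, and let $R\subset X(K)$ be integral. Then there are a finite extension $K'/K$ and an integral set $R'\subset E(K')$ such that
\begin{enumerate}
\item $\pi(R')=R$;
\item $R'\cap E_x$ is Zariski dense in $E_x$ for every $x\in R$.
\end{enumerate}
\end{itemize}
\end{theorem}

Since $\pi$ is open, (2) implies $\overline{R'}^{Zar}=\pi^{-1}(\overline R^{Zar})$, which is the density statement of \cite{W}.

\begin{corollary}
Let $E\to X$ be a steady homogeneous family with connected fibers. Then $E$ has a Zariski dense entire curve if and only if $X$ has one, and integral points are potentially dense on $E$ if and only if they are so on $X$.
\end{corollary}

{\sl Remarks.}
\begin{enumerate}
\item In a topological fiber bundle the transport maps are homotopy equivalences. Hence the theorem applies to principal bundles under any algebraic group over any variety. It also applies to torsors under reductive group schemes and abelian schemes over $X$, and to all smooth proper families with homogeneous fibers.
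\item Every smooth morphism with simply connected fibers is steady.
\item The fundamental group may jump. Let $X$ be the variety of quadratic forms of rank at least $2$ in $m$ variables, and let $E=\{(q,z):q(z)=1\}$. The fibers are connected and homogeneous. They are simply connected in rank at least $3$, and the family is locally trivial along the rank $2$ stratum. So it is steady.
\item The group may degenerate. Let $H\subset G$ be connected algebraic groups. The N\'eron blow-up of $G\times\A^1$ along $H\times\{0\}$ has as special fiber an extension of $H$ by a vector group. It is steady, and so are its torsors, when $G/H$ is simply connected.
\end{enumerate}

\subsection{Groups}

For the following class of group schemes, steadiness is the exact condition.

\begin{theorem}\label{sharp}
Let $\mathcal G\to\A^1_k$ be a smooth separated group scheme of finite type with connected fibers. Assume that its generic fiber is linear and has a maximal torus which is split over $k(t)$. The following are equivalent.
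\begin{enumerate}
\item $\mathcal G\to\A^1$ is steady.
\item For every morphism of varieties $Y\to\A^1$ and every $\mathcal G_Y$-torsor $E\to Y$, each integral subset of $Y$ is the image of an integral subset of $E$.
\item Let $Y=\A^2\setminus\{0\}$ map to $\A^1$ by $(a,t)\mapsto t$. For every Zariski locally trivial $\mathcal G_Y$-torsor $E\to Y$, the set of coprime pairs $(a,t)\in\Z^2$ is the image of an integral subset of $E$.
\end{enumerate}
\end{theorem}

By Theorem \ref{main}\,a), entire curves lift along all these torsors, whether or not $\mathcal G$ is steady. The simplest non-steady case is the degeneration of $\Gm$ to $\mathbb G_a$, where the proof produces
\[
\{(a,t,u):a+tu\ne0\}\longrightarrow\A^2\setminus\{0\}.
\]
If $a,t$ are entire functions without common zeros, then $a+tu$ is a unit for some entire $u$. But there is no ring of $S$-integers in which this can be achieved for all coprime $a,t\in\Z$.

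Two questions are left open. We do not prove that steadiness is necessary when the generic fiber is non-split or non-linear. Nor do we treat arbitrary \'etale locally trivial bundles without an algebraic structure group.

\subsection{Method}

The fibers over the points of $R$ may fall into infinitely many isomorphism classes, so one cannot argue with finitely many twists. Instead, after base changes along which integral sets lift and after a finite \'etale cover of $E$, we factor $\pi$ as
\[
E\longrightarrow P\longrightarrow A\longrightarrow X.
\]
Here $A$ is an extension of an abelian scheme by a split torus, $P\to A$ is finite \'etale, and $E\to P$ is smooth with connected fibers which are simply connected over a dense open subset of $X$. Steadiness makes this factorization exist over all of $X$. For $A\to X$ we use Faltings' finiteness theorem. For $E\to P$ we use the strong approximation theorem of Borovoi and Demarche, after showing that a fixed finite list of extensions removes the Brauer--Manin obstruction on all the fibers concerned.

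\section{Entire curves}

Part a) is an application of the Oka principle of Gromov and Forstneri\v c. A \emph{fiber-dominating spray} for a holomorphic submersion $Z\to U$ is, for our purposes, a holomorphic map $s:Z\times\C^n\to Z$ over $U$ such that $s(e,0)=e$ and $s(e,\cdot)$ is a submersion at $0$ to the fiber through $e$. We need the following case of \cite[Theorem 8.3]{Fo}.

\begin{theorem}[Forstneri\v c]\label{oka}
Let $Z\to\C$ be a surjective holomorphic submersion and $D\subset\C$ a closed discrete set. Suppose that fiber-dominating sprays exist locally over $\C\setminus D$ and on each fiber over $D$. Then every continuous section is homotopic, relative to $D$, to a holomorphic section.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}\,a)]
We work over $\C$ and replace $X$ by the Zariski closure of $f(\C)$, which is irreducible.

Assume first that the fibers are connected, so that $E$ is irreducible. Let $V\subset E$ be a non-empty affine open set. If $0\ne\varphi\in\OO(V)$, then $\pi(\{\varphi\ne0\})$ is open and dense in $X$. Hence there are arbitrarily large $z\in\C$ and points $e\in V$ over $f(z)$ with $\varphi(e)\neq0$. Given a finite-dimensional subspace of $\OO(V)$, we can therefore choose finitely many such points on which no non-zero element of the subspace vanishes identically. As $\OO(V)$ has countable dimension, we obtain a sequence $z_j$ with $|z_{j+1}|>|z_j|+1$ and a Zariski dense sequence $e_j\in E$ with $\pi(e_j)=f(z_j)$.

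There is a dense open $X^0\subset X$ over which $\pi$ is a topological fiber bundle and a smooth group scheme acts transitively on the fibers. Put $Z=\C\times_XE$ and $D=\{z_j\}\cup f^{-1}(X\setminus X^0)$. The formula $s(e,v)=\exp(v)\cdot e$, in a local frame of the bundle of Lie algebras, gives sprays locally over $\C\setminus D$. It also gives one on each fiber over $D$.

Choose a locally finite family of disjoint closed discs around the points of $D$, and sections of $Z$ over them with value $e_j$ at $z_j$. The complement $M$ of their interiors is a connected non-compact surface. So it deformation retracts onto a graph containing $\partial M$. Since $Z|_M$ is a fiber bundle with connected fiber, the sections extend continuously over this graph and then over $M$. Theorem \ref{oka} now gives a holomorphic lift with $F(z_j)=e_j$ for all $j$.

If $\pi$ is steady, we lift $f$ to a resolution of $X$ and then to the finite \'etale cover $X'$ given by Lemma \ref{components} below. The lifted curve is Zariski dense in $X'$. We apply the first case to a component of $E_{X'}$. Its image in $E$ is dense in an irreducible component.
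\end{proof}

\section{Integral sets}\label{s-int}

From now on varieties are defined over $k$, unless stated otherwise.

\begin{definition}
A set $R\subset X(k)$ is \emph{integral} if $R\subset\mathcal X(\OO_{L,S})$ for some number field $L$, some finite set $S$ of places containing the archimedean ones, and some separated model $\mathcal X$ of $X$ of finite type over $\OO_{L,S}$.

A \emph{full lift} of $R$ along $\pi:E\to X$ is an integral set $R'\subset E(k)$ with $\pi(R')=R$ such that $R'\cap E_x$ is Zariski dense in $E_x$ for all $x\in R$.
\end{definition}

Thus Theorem \ref{main}\,b) asserts the existence of full lifts. Any two models become isomorphic, and any morphism extends to the models, after enlarging $L$ and $S$. We make such enlargements freely. Finite unions and images of integral sets are integral, and an integral set which lies in a closed subvariety is integral in it. If $E\to P$ is smooth, then a full lift to $E$ of a full lift along $P\to X$ is a full lift along $E\to X$, because the maps $E_x\to P_x$ are open.

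\subsection{Examples}

\begin{lemma}\label{basic}
Every integral set has a full lift along
\begin{enumerate}
\item a surjective finite \'etale morphism;
\item a torsor under $\Gm^r$;
\item an abelian scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is the Chevalley--Weil theorem.

(2) We may assume that $\OO_{L,S}$ is principal and has infinitely many units. Over each point of $\mathcal X(\OO_{L,S})$ the torsor is then trivial, and $(\OO_{L,S}^*)^r$ is Zariski dense in $\Gm^r$.

(3) The fibers over $\mathcal X(\OO_{L,S})$ have bounded dimension and good reduction outside $S$. By Faltings \cite{Fa} they lie in finitely many $L$-isogeny classes. Each abelian variety acquires a Zariski dense set of rational points over a finite extension \cite[Proposition 3.1]{HT}. So one extension works for all these fibers. Their rational points are integral by properness.
\end{proof}

\subsection{Generic lifting}

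Let $X$ be irreducible. We say that $E\to X$ \emph{lifts generically} if there is a dense open $X^0\subset X$ such that every integral subset of $X$ which is contained in $X^0$ has a full lift. Such a set need not be integral in $X^0$. By the valuative criterion, proper birational morphisms lift generically.

\begin{lemma}\label{descend}
Let $q:X'\to X$ be a dominant morphism of irreducible varieties and let $E\to X$ be smooth. If $q$ and $E_{X'}\to X'$ lift generically, so does $E\to X$.
\end{lemma}

\begin{proof}
Let $U\subset X$ and $U'\subset X'$ be the open sets in the two hypotheses. Choose a dense open $X^0\subset U\cap q(U')$. Let $R\subset X^0$ be integral in $X$, and let $R_1$ be a full lift to $X'$. By density in the fibers, $R_1\cap U'$ still maps onto $R$. Take a full lift of $R_1\cap U'$ to $E_{X'}$ and map it to $E$.
\end{proof}

\section{Fibrations}\label{s-fib}

In this section the ground field is $k$ or $\C$. Let $\pi:E\to X$ be smooth, let $C\to X_\C$ be a smooth curve, and let $t$ be a local coordinate at $0\in C$. Lifting the real coordinate vector fields and integrating them, we can identify a neighbourhood of any compact subset of $E_0$ in $E_C$ with a product $\Omega\times\Delta$. Here $\Omega\subset E_0$ is open and $\Delta$ is a small disc. The semi-algebraic set $E_0$ has a deformation retraction $r$ onto a compact subset. In a product chart around that subset we put $h_t(e)=(r(e),t)$.

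Let $\Sigma$ be compact and let $u:\Sigma\times\Delta\to E_C$ be a continuous map over $\Delta$. After shrinking $\Delta$, one product chart contains the image of $u$, the image of $h$, and the track of $u_0(\Sigma)$ under the retraction. Hence $u_t$ is homotopic to $h_t\circ u_0$ in $E_t$. It follows that, for small $t$, transport is independent of the choices and commutes with morphisms over $C$, both up to homotopy.

\begin{lemma}\label{stable}
Let $E\to X$ be steady. Then so is every base change, and so is $W\to X$ for every finite \'etale $W\to E$, surjective or not. If $X$ is connected, all fibers have the same number of connected components.
\end{lemma}

\begin{proof}
The assertion on base change is clear. The map $h_t$ is homotopic in $E_C$ to the inclusion of $E_0$. So $W_0\cong h_t^*W_t$, and the projection to $W_t$ is the transport map of $W$. Bijectivity on $\pi_0$ together with surjectivity on $\pi_1$ is inherited by such pull-backs of coverings. Finally, the number of components is locally constant along smooth curves, and any two points of $X$ are joined by a chain of curves.
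\end{proof}

\begin{lemma}\label{components}
Let $X$ be smooth and connected and let $E\to X$ be steady. There is a connected finite \'etale cover $X'\to X$ such that every component of $E_{X'}$ has connected fibers over $X'$.
\end{lemma}

\begin{proof}
Let $x$ be a closed point of $X$. Choose a connected \'etale neighbourhood $U$ of $x$ with a section of $E_U$ through each component of $E_x$. By Lemma \ref{stable}, each component $E'$ of $E_U$ meets $E_x$, and so contains a section. As $E'$ is irreducible, its generic fiber is then geometrically integral.

Let $X_1$ be the normalization of $X$ in $E$. Its formation commutes with \'etale base change, so $X_1\times_XU$ is a finite disjoint union of copies of $U$. Thus $X_1\to X$ is finite \'etale. Choose $X'$ which splits it. The components of $E_{X'}$ have geometrically connected generic fibers. By Lemma \ref{stable} all their fibers are connected.
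\end{proof}

By resolution of singularities, a smooth morphism is a topological fiber bundle over a dense open subset $X^0$ of the base, defined over the ground field. A \emph{general fiber} is a fiber over such a set, which we may shrink.

\begin{lemma}\label{monodromy}
Let $X$ be smooth and connected. Let $\pi:E\to X$ be steady, with connected fibers and with a section $s$. Let $\Pi$ be the fundamental group of a general fiber, based on $s$. Then the action of $\pi_1(X^0)$ on $\Pi$ factors through $\pi_1(X)$, and $\pi_1(E)=\Pi\rtimes\pi_1(X)$.
\end{lemma}

\begin{proof}
The section gives $\pi_1(E_{X^0})=\Pi\rtimes\pi_1(X^0)$. The group $\pi_1(X)$ arises from $\pi_1(X^0)$ by killing a meridian $\mu_D$ around each prime divisor $D\subset X\setminus X^0$. The prime divisors in $E\setminus E_{X^0}$ are the $\pi^{-1}(D)$, and $s(\mu_D)$ is a meridian around $\pi^{-1}(D)$. So $\pi_1(E)$ arises from $\pi_1(E_{X^0})$ by killing the $s(\mu_D)$. Steadiness has not been used so far.

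It remains to show that $s(\mu_D)$ centralizes $\Pi$. Take a curve transversal to $D$ at a general point, so that $\mu_D$ is the circle $|t|=\epsilon$. Choose the product chart so that $s$ is constant in it. For a loop $\gamma$ in $E_0$ based at $s(0)$, the loops $h_t\circ\gamma$ with $|t|=\epsilon$ sweep out a torus. Hence $h_\epsilon\circ\gamma$ commutes with $s(\mu_D)$. By steadiness every element of $\pi_1(E_\epsilon)$ is of this form.
\end{proof}

\section{Adeles and simply connected fibers}

For a variety $Y$ over a number field $L$ put $\Br_1Y=\ker(\Br Y\to\Br Y_k)$. The Brauer--Manin pairing of $\beta\in\Br Y$ with an adelic point $y$ is
\[
\langle\beta,y\rangle=\sum_v\operatorname{inv}_v\beta(y_v).
\]
It vanishes for constant classes, that is, for those coming from $\Br L$. The following is a special case of \cite[Theorem 0.2 and Remark 0.3]{BD}, which builds on \cite{Bo} and \cite{CTX}.

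\begin{theorem}[Borovoi--Demarche]\label{BD}
Let $L$ be a totally imaginary number field. Let $S$ be a finite set of places containing the archimedean places and at least one other. Let $Y$ be a homogeneous space of a connected linear $L$-group, with connected geometric stabilizers. If an adelic point of $Y$ is orthogonal to $\Br_1Y$, then its projection to the adelic points away from $S$ lies in the closure of $Y(L)$.
\end{theorem}

The use of Minkowski's bound and of linearly disjoint extensions in the next proof is in the spirit of \cite{Li} and \cite{LN}. We need in addition that the extensions come from a finite list.

\begin{proposition}\label{sc}
Let $E\to P$ be smooth with connected fibers, and let $P^0\subset P$ be open. Suppose that the fibers over $P^0$ are simply connected, and that a smooth affine group scheme $N\to P^0$ with connected fibers acts transitively on them. Then every integral subset $R$ of $P$ which is contained in $P^0$ has a full lift.
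\end{proposition}

\begin{proof}
Choose $L$ and $S$ such that all data are defined over $L$, the morphism has a smooth model $\mathcal E\to\mathcal P$ over $\OO_{L,S}$ with geometrically integral fibers, and $R\subset\mathcal P(\OO_{L,S})$. We include a finite place in $S$. For $p\in R$ let $\mathcal Y=p^*\mathcal E$ and $Y=\mathcal Y_L$. All choices of fields and places below are independent of $p$, unless we say otherwise.

\emph{Local points.} The Lang--Weil estimate is uniform in families \cite[Theorem 7.7.1]{Po}. Together with Hensel's lemma it shows that, after enlarging $S$, we have $\mathcal Y(\OO_v)\ne\emptyset$ for all $v\notin S$ and all $p$.

A smooth surjection has a section over an \'etale covering of finite type. So there is a $d$ such that each $Y$ has a closed point of degree at most $d$. Each $L_v$ has only finitely many extensions of degree at most $d$. By Krasner's lemma there is a totally imaginary finite Galois extension of $L$ whose completions above each $v\in S$ contain all of them. Replace $L$ by this extension and $S$ by its preimage. Then
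\[
\mathcal U=\prod_{v\in S}Y(L_v)\times\prod_{v\notin S}\mathcal Y(\OO_v)
\]
is non-empty for every $p$.

\emph{The Brauer group.} Write $Y_k=N_p/H$. As $Y_k$ is simply connected, $H$ is connected. The group $\Pic N_p$ is finite and the sequence
\[
\operatorname{Hom}(H,\Gm)\to\Pic Y_k\to\Pic N_p
\]
is exact. So $\Pic Y_k$ is finitely generated, of rank at most the maximal fiber dimension $\rho$ of $N$. By Kummer theory $\Pic Y_k$ is torsion-free, and the finitely generated free group $\OO(Y_k)^*/k^*$ is zero. Since $H^3(L',\Gm)=0$ for number fields, the Hochschild--Serre sequence gives
\[
\Br_1(Y_{L'})/\operatorname{im}\Br L'\cong H^1(L',\Pic Y_k)
\]
for all finite extensions $L'/L$, compatibly with restriction.

By Minkowski's theorem there is an integer $n$ divisible by the order of every finite subgroup of $GL_\rho(\Z)$. Fix more than $2^n$ extensions $L_1,\dots,L_m$ of $L$ of degree $n$, any two of which intersect in $L$.

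Now fix $p$, and let $M/L$ be the splitting field of $\Pic Y_k$. Its degree divides $n$, so it has at most $2^n$ intermediate fields. Two of the fields $M\cap L_i$ therefore coincide. Hence $M\cap L_i=L$ for some $i=i(p)$. As $\Pic Y_k$ is torsion-free, restriction identifies $H^1(L,\Pic Y_k)$ with $H^1(L_i,\Pic Y_k)$. Indeed both equal $H^1(\Gal(M/L),\Pic Y_k)$, which is killed by $n$.

Thus, up to a constant class, every element of $\Br_1(Y_{L_i})$ is the restriction of some $\beta\in\Br_1Y$ with $n\beta$ constant. For every $y\in\mathcal U$ we get
\[
\langle\beta_{L_i},y_{L_i}\rangle=[L_i:L]\,\langle\beta,y\rangle=\langle n\beta,y\rangle=0.
\]

\emph{Density.} A proper closed subset of $Y_k$ is contained in a proper closed subset $Z$ defined over $L$. A non-empty open subset of $Y(L_v)$ is Zariski dense, so we may choose $y\in\mathcal U$ with $y_v\notin Z$ for one $v\notin S$. Theorem \ref{BD}, applied over $L_i$, gives a point of $\mathcal Y(\OO_{L_i,S})$ outside $Z$. Hence, for the compositum $L'=L_1\cdots L_m$, the points of $\mathcal E(\OO_{L',S})$ over $R$ form a full lift.
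\end{proof}

In particular, integral sets have full lifts along Severi--Brauer schemes. For $X$ smooth, connected and quasi-projective, call $X'\to X$ \emph{admissible} if it is a composite of connected finite \'etale covers, Severi--Brauer schemes and torsors under split tori. Then $X'$ is again smooth, connected and quasi-projective. Every integral subset of $X$ has a full lift to $X'$, so Lemma \ref{descend} applies to admissible base changes.

\section{Finite covers}

\begin{lemma}\label{cover}
If $E\to X$ is a homogeneous family and $W\to E$ is finite, \'etale and surjective, then $W\to X$ is a homogeneous family.
\end{lemma}

\begin{proof}
Let a connected group $G$ over $\kappa=\kappa(\xi)$ act on $E_\xi$ with open orbits, and let $d$ bound the degree of $W\to E$. The \'etale fundamental group of $G_{\bar\kappa}$ is abelian and topologically finitely generated. Its subgroup of multiples of $d!$ is open and Galois stable. So it defines an isogeny of connected groups $\tilde G\to G$ over $\kappa$.

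Let $V$ be a geometric component of $W_\xi$. Pull back the cover $W_\xi\to E_\xi$ along the map $\tilde G\times V\to E_\xi$ given by the action. The result has a tautological section over $\{1\}\times V$ and is trivial over $\tilde G\times\{v\}$. By the K\"unneth formula for fundamental groups, this section extends uniquely to $\tilde G\times V$. By uniqueness, the resulting morphism $\tilde G\times W_\xi\to W_\xi$ is an action and is defined over $\kappa$. Its orbits have full dimension and hence are open.
\end{proof}

\begin{lemma}\label{structure}
Let $E\to X$ be a homogeneous family with connected fibers, where $X$ is irreducible with generic point $\eta$. There are a semi-abelian variety $A_\eta$, an $A_\eta$-torsor $P_\eta$ and a morphism $\alpha:E_\eta\to P_\eta$ whose geometric fibers are the orbits of a connected linear $k(X)$-group $N$. After spreading out, the fundamental group $\Pi$ of a general fiber $E_x$ lies in an exact sequence
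\[
1\to\Phi\to\Pi\to\pi_1(P_x)\to1,
\]
where $\Phi$ is finite and is the fundamental group of the fibers of $\alpha_x$. Moreover $\Pi$ has a torsion-free normal subgroup of finite index.
\end{lemma}

\begin{proof}
Let a connected group $G$ act transitively on $E_\eta$. By Chevalley's theorem it has a connected normal subgroup $N$, an extension of a semisimple group by a unipotent group, such that $G/N$ is semi-abelian. All geometric stabilizers have the same image in $G/N$. So this image is defined over $k(X)$, and we let $A_\eta$ be the quotient of $G/N$ by it. The quotient $P_\eta=E_\eta/N$ exists by Galois descent and is an $A_\eta$-torsor.

For general $x$ the map $\alpha_x$ is a fiber bundle with connected fibers over the aspherical space $P_x$. This gives the exact sequence. The group $\Phi$ is finite because $\pi_1(N_x)$ is finite and stabilizers have finitely many components. Likewise the image of the finitely generated abelian group $\pi_1(G_x)$ has finite index in $\Pi$. Take a torsion-free subgroup of finite index in this image and intersect its conjugates.
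\end{proof}

A cover of one fiber need not extend to the family. As in the problem of fields of moduli \cite{DD}, the obstruction is a gerbe. We remove it by an admissible base change.

\begin{proposition}\label{gerbe}
Let $X$ be smooth, connected and quasi-projective, and let $E\to X$ be steady with connected fibers. Let $\Lambda$ be a normal subgroup of finite index in the fundamental group $\Pi$ of a general fiber. Then there are an admissible $X'\to X$ and a finite \'etale surjection $W\to E_{X'}$ such that $W\to X'$ has connected fibers and its general fiber has fundamental group isomorphic to $\Lambda$.
\end{proposition}

\begin{proof}
Put $Q=\Pi/\Lambda$. For $U$ \'etale over $X$, consider the $Q$-torsors on $E_U$ whose restriction to every fiber is connected. They form a stack on the \'etale site of $X$. Let $\mathcal H$ be its sheaf of isomorphism classes. We claim that $\mathcal H$ is finite and locally constant, and that its stalk at a general point is the set of surjections $\Pi\to Q$ modulo conjugation in $Q$.

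Let $U$ be connected and such that $E_U$ has a section. By Lemma \ref{stable}, connectedness can be tested on a general fiber. By Lemma \ref{monodromy} and Riemann's existence theorem, the objects over $U$ therefore correspond to the homomorphisms
\[
\Pi\rtimes\pi_1(U)\to Q
\]
which are surjective on $\Pi$. Isomorphisms are given by conjugation in $Q$. The set of surjections $\Pi\to Q$ is finite. After passing to a finite \'etale cover of $U$, the group $\pi_1(U)$ acts trivially on this set, and then every surjection extends to the semidirect product. Two extensions of the same surjection agree after a further finite \'etale cover. The same description holds over every connected scheme \'etale over $U$. This proves the claim.

After replacing $X$ by a connected finite \'etale cover, we obtain a section of $\mathcal H$ through the given surjection $\Pi\to Q$. The torsors which represent this section form a gerbe. It is banded by the center $Z$ of $Q$, which is the automorphism group of any connected $Q$-torsor. So it has a class $\omega\in H^2_{\text{\'et}}(X,Z)$ which is compatible with base change and vanishes exactly when there is a global object \cite[IV.3.4]{Gi}.

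It remains to kill $\omega$. As $Z$ is a product of groups $\mu_n$, it suffices to treat a class in $H^2(X,\mu_n)$. By Gabber's theorem, every torsion class in $H^2(X,\Gm)$ on a quasi-projective variety comes from an Azumaya algebra \cite[\S4.2]{CTS}. So the image of our class in $H^2(X,\Gm)$ vanishes on a Severi--Brauer scheme over $X$. There, by the Kummer sequence, the class comes from a line bundle. It vanishes on the associated $\Gm$-torsor.
\end{proof}

\section{Semi-abelian schemes}

We use three classical facts, all in characteristic zero.
\begin{itemize}
\item[(A)] Let $X$ be a smooth connected variety and $B$ an abelian scheme over a dense open subset. If the Tate modules of $B$ extend to local systems on $X$, then $B$ extends to an abelian scheme over $X$ \cite[\S4]{Gr}.
\item[(B)] A rational section of an abelian scheme over a smooth variety is defined everywhere \cite[8.4, Corollary 6]{BLR}.
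\item[(C)] A morphism from a connected algebraic group to a semi-abelian variety which preserves the origin is a homomorphism \cite[\S5.4]{Br}.
\end{itemize}

\begin{proposition}\label{factor}
Let $X$ be smooth, connected and quasi-projective. Let $\pi:E\to X$ be a steady homogeneous family with connected fibers, whose general fiber has torsion-free fundamental group. After an admissible base change, $\pi$ factors as
\[
E\xrightarrow{\ \alpha\ }P\longrightarrow A\longrightarrow X,
\]
where
\begin{enumerate}
\item $A$ is an extension of an abelian scheme $B\to X$ by $\Gm^r$;
\item $P\to A$ is finite, \'etale and surjective;
\item $\alpha$ satisfies the hypotheses of Proposition \ref{sc}, with $P^0$ the preimage of a dense open subset $X^0\subset X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the data of Lemma \ref{structure} and spread them out over a dense open set $X^0$. Since $\Pi$ is torsion-free, $\Phi$ is trivial. So for $x\in X^0$ the fibers of $\alpha_x$ are simply connected, and
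\begin{equation}\label{iso}
\pi_1(E_x)\cong\pi_1(P_x)=H_1(A_x,\Z).
\end{equation}
Whenever we change the base below, we pull back all these data.

\emph{Extension of $A_\eta$.} Write $A_\eta$ as an extension of an abelian variety $B_\eta$ by a torus $T_\eta$. By \eqref{iso} and Lemma \ref{monodromy}, applied \'etale locally on $X$, the local system $H_1(A_x,\Z)$ extends to $X$. So do its subsystem $H_1(T_x,\Z)$ and its quotient $H_1(B_x,\Z)$. The first has finite monodromy. Hence $T_\eta=\Gm^r$ after a finite \'etale cover of $X$.

By (A), $B_\eta$ extends to an abelian scheme $B$ over $X$. By the Barsotti--Weil formula, extensions of $B$ by $\Gm^r$ correspond to $r$-tuples of sections of the dual abelian scheme. By (B), $A_\eta$ therefore extends to a group scheme $A$ as in (1).

\emph{A morphism from $E$ to $A$.} Choose a closed point of $P_\eta$, with conjugates $p_1,\dots,p_n$. Then $\nu(z)=\sum_i(z-p_i)$ defines a finite \'etale morphism $\nu:P_\eta\to A_\eta$ which satisfies
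\begin{equation}\label{equiv}
\nu(z+g)=\nu(z)+ng\qquad(g\in A_\eta).
\end{equation}
Put $\phi=\nu\circ\alpha$. By (B) the induced map $E_\eta\to B_\eta$ extends to $\bar\phi:E\to B$. Now $\phi$ is a section over $E_\eta$ of the $\Gm^r$-torsor $\bar\phi^*A$. In other words, it consists of rational sections of $r$ line bundles on $E$ whose divisors do not meet $E_\eta$. As $\pi$ is smooth with connected fibers, these divisors are pull-backs of divisors $D_1,\dots,D_r$ on $X$.

After base change to a $\Gm^r$-torsor over $X$ we may assume that $D_i=\operatorname{div}f_i$. Compose $\nu$ with translation by $(f_1^{-1},\dots,f_r^{-1})\in T_\eta$. Then \eqref{equiv} still holds, and $\phi$ extends to a morphism $E\to A$.

\emph{Extension of $P_\eta$.} Let $P$ be the normalization of $A$ in $P_\eta$. Since $E$ is normal, $\alpha$ extends to a morphism $E\to P$. Let $U\to X$ be \'etale, with a section $s$ of $E_U$. Using $\alpha(s)$ as origin, we see from \eqref{equiv} that $\nu$ becomes $z\mapsto nz+\phi(s)$. This is a finite \'etale surjection $A_U\to A_U$. Normalization commutes with \'etale base change, so $P_U\cong A_U$ and (2) holds.

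In particular $P\to X$ is a topological fiber bundle, since it is locally a principal $(\C^*)^r$-bundle over a smooth proper family.

\emph{The special fibers of $\alpha$.} Let $x\in X(k)$ be arbitrary. Choose a curve through $x$ which meets $X^0$. For small $t\neq0$, transport gives a commutative square
\[
\begin{array}{ccc}
\pi_1(E_x)&\longrightarrow&\pi_1(E_t)\\
\downarrow&&\downarrow\\
\pi_1(P_x)&\longrightarrow&\pi_1(P_t).
\end{array}
\]
The top arrow is surjective by steadiness. The right and bottom arrows are bijective. Hence $\alpha_x$ is surjective on $\pi_1$.

Write $E_x=G/H$ with $G$ connected, and identify $P_x$ with $A_x$ by means of the image of the base point. By (C), the composite $\psi:G\to E_x\to A_x$ is a homomorphism. The map $\pi_1(\psi(G))\to\pi_1(A_x)$ is surjective. So the semi-abelian variety $A_x/\psi(G)$ is simply connected, and hence trivial. Thus $\alpha_x$ is the fiber bundle $G/H\to G/\ker\psi$. Its fibers are connected by the homotopy sequence.

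As $E$ and $P$ are smooth over $X$ and every $\alpha_x$ is smooth, $\alpha$ is smooth. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,b)]
We work over $k$. The hypotheses pass to closed subvarieties of $X$. By noetherian induction it suffices to show that $\pi$ lifts generically when $X$ is irreducible.

By Lemma \ref{descend} we may make proper birational and admissible base changes. Chow's lemma and resolution of singularities let us assume that $X$ is smooth and quasi-projective. By Lemmas \ref{stable} and \ref{components} we may assume that the fibers are connected, treating the finitely many components of $E$ separately.

Apply Proposition \ref{gerbe} to a torsion-free subgroup $\Lambda$ given by Lemma \ref{structure}. The resulting family $W$ is steady and homogeneous by Lemmas \ref{stable} and \ref{cover}. The image in $E$ of a full lift to $W$ is a full lift. So we may replace $E$ by $W$, and then assume that $\pi$ factors as in Proposition \ref{factor}.

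Let $R\subset X^0$ be integral in $X$. By Lemma \ref{basic} it has a full lift along $P\to A\to B\to X$. This lift lies in $P^0$, so it has a full lift to $E$ by Proposition \ref{sc}.
\end{proof}

\section{Degenerating groups}

The last step of the following proof adapts Minchev's argument \cite{Mi} that \'etale covers obstruct strong approximation.

\begin{proof}[Proof of Theorem \ref{sharp}]
A torsor under $\mathcal G_Y$ is a homogeneous family and is \'etale locally isomorphic to $\mathcal G_Y$. So (1) implies (2) by Theorem \ref{main}. Coprime pairs form an integral subset of $\A^2\setminus\{0\}$, so (2) implies (3).

Assume that $\mathcal G$ is not steady. Transport along any curve over $\A^1$ is induced by transport along $\A^1$, and $\mathcal G$ is a topological fiber bundle outside finitely many $k$-points. After a translation we may therefore assume that $\pi_1(\mathcal G_0)\to\pi_1(\mathcal G_t)$ is not surjective for small $t\neq0$. We call the translated coordinate $\tau=t-c$, where $c\in k$, and first carry out the construction for $c=0$.

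Choose a finite set $\Sigma\subset k^*$ such that, over $U=\A^1\setminus(\Sigma\cup\{0\})$, the scheme $\mathcal G$ is a topological fiber bundle and contains $\Gm^r\times U$ as a maximal torus in each fiber. Let $\Pi$ be the fundamental group of these fibers. The fundamental group of a maximal torus surjects onto that of a connected linear group. So $\Pi$ is a quotient of $\Z^r$, and $\pi_1(U)$ acts trivially on it. The first paragraph of the proof of Lemma \ref{monodromy} now gives $\pi_1(\mathcal G)=\Pi$.

The image of $\pi_1(\mathcal G_0)$ in this group is a proper subgroup. Hence there are a prime $\ell$ and a non-zero class $\chi\in H^1(\mathcal G,\Z/\ell)$ which vanishes on $\mathcal G_0$. Choose a cocharacter $\lambda:\Gm\times U\to\mathcal G_U$ whose loop has $\chi$-value $1$.

Cover $Y=\A^2\setminus\{0\}$ by
\[
Y_1=\{t\ne0\},\qquad Y_2=\{a\ne0,\ t\notin\Sigma\}.
\]
Then $Y_1\cap Y_2=\Gm\times U$. Glue the trivial right torsors on $Y_1$ and $Y_2$, with coordinates $g_1$ and $g_2$, by $g_1=\lambda(a,t)g_2$. This defines a Zariski locally trivial torsor $E\to Y$.

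Let $\theta$ denote the winding number of $a$ modulo $\ell$. On $E_{Y_1\cap Y_2}\cong\Gm\times\mathcal G_U$ we have
\[
g_1^*\chi=g_2^*\chi+\theta,
\]
as one checks on the two factors. By the Mayer--Vietoris sequence there is a class in $H^1(E,\Z/\ell)$ which equals $g_1^*\chi$ over $Y_1$ and $g_2^*\chi+\theta$ over $Y_2$. Let $W\to E$ be the corresponding finite \'etale cover. Over the divisor $D=\{t=0\}\subset Y_2$ the class is $\theta$. So there is a regular function $b$ on $W_D$ with $b^\ell=a$.

For general $c$ the same construction, with $\tau$ in place of $t$, gives $W\to E\to\A^2\setminus\{(0,c)\}$, and $a$ has an $\ell$-th root on the part of $W$ where $t=c$. If $c\ne0$, the puncture is not at the origin, and we move it as follows. The polynomials $t$ and $t-c$ are coprime. Consider
\[
Y'=\{(a,t)\in\A^2:(a,t-c)\neq(0,0)\},
\]
and let $R_c$ be the set of $(a,t)\in\Z^2$ such that $a$ and $t-c$ generate the unit ideal of $\Z[c]$. It is integral in $Y'$. Condition (3) is to be read with the origin of $\A^1$ placed at an arbitrary point $c\in k$, that is, for all the pairs $(Y',R_c)$; the case $c=0$ is the one displayed in the statement. In this form (3) still follows from (2). We show that $R_c$ is not the image of an integral subset of $E$, which contradicts both.

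Suppose that it were. By Chevalley--Weil, $R_c$ would be contained in the image of $\mathcal W(\OO_{L,S})$ for some model $\mathcal W$ of $W$. We may assume that $\OO_{L,S}$ contains $c$ and the $\ell$-th roots of unity, that $a$ and $t$ extend to $\mathcal W$, and that $b$ and the equation $b^\ell=a$ extend to the subscheme $t=c$ of $\mathcal W$.

Choose a large rational prime $p$ which splits completely in $L$, and a prime $\mathfrak p\notin S$ above it. Then $p\equiv1\pmod\ell$. Choose $t\in\Z$ with $t\ne c$ and $t\equiv c\pmod{\mathfrak p}$. The ring $\Z[c]/(t-c)$ is finite. So by the Chinese remainder theorem there is an $a\in\Z$ with $(a,t)\in R_c$ which is not an $\ell$-th power modulo $p$. Reduce a lift of $(a,t)$ modulo $\mathfrak p$. This gives an $\F_p$-point of $\mathcal W$ with $t=c$. The value of $b$ at this point is an $\ell$-th root of $a$ in $\F_p$, a contradiction.
\end{proof}

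{\sl Remark.} The freedom to choose the origin in condition (3) is essential to the proof: the test set $R_c$ detects a failure of steadiness at the point $c$. The equivalence of (1) and (2) does not depend on this convention.

\end{document}
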